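\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\N}{\mathscr{N}}
\newcommand{\Ham}{\mathcal{H}am}
\newcommand{\Hamhat}{\widehat{\mathcal{H}am}}
\newcommand{\Cob}{\mathcal{C}ob_{1+1+1}}
\newcommand{\Cobel}{\mathcal{C}ob^{elem}_{1+1+1}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\redpr}{\times_{/\!/}}
\DeclareMathOperator{\Hom}{Hom}

\title[Handlebodies and a (1+1+1) field theory]{Handlebodies, and the (1+1+1) field theory of extended moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cazassus used flat $SU(2)$-connections to build a quasi 2-functor from cobordisms of dimensions $1+1+1$ to a 2-category of Hamiltonian manifolds. We give a simpler proof of this result, without Cerf theory. Every handlebody with corners defines a smooth Lagrangian, and two such Lagrangians have an embedded composition whenever the union of the handlebodies is again a handlebody. Given two decompositions of a cobordism, we drill out the dual graph of a common triangulation and reduce both to the same diagram with two faces.
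\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Atiyah--Floer conjecture suggests that gauge theoretic invariants of a 3-manifold can be computed from Lagrangian correspondences between moduli spaces of flat connections on surfaces. Wehrheim and Woodward \cite{WW} developed this idea into Floer field theory, using nontrivial bundles to avoid singularities. For the trivial $SU(2)$-bundle, Manolescu and Woodward \cite{MW} worked in a smooth open subset $\N(\Sigma)$ of the extended moduli space of Huebschmann \cite{Hue} and Jeffrey \cite{Jef}.

Cazassus \cite{Caz} showed that the spaces $\N(\Sigma)$ belong to an extended field theory. Its target is a 2-category $\Hamhat$ of Lie groups, Hamiltonian manifolds and diagrams of Lagrangian correspondences. Its source $\Cobel$ consists of cobordisms decomposed into pieces. Gluing surfaces agrees with symplectic reduction only outside a set of codimension three, so independence of the decomposition holds up to an equivalence relation that deletes such sets. This is what the term \emph{quasi 2-functor} means.

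\begin{theo}[Cazassus]\label{th:main}
There is a 2-functor $\Phi\colon\Cobel\to\Hamhat$ sending a closed 1-manifold $C$ to $SU(2)^{\pi_0C}$, a surface $\Sigma$ without closed components to $\N(\Sigma)$, and a 3-dimensional piece $H$ to the correspondence $L(H)$ of flat connections that extend over $H$. Every 1-morphism and every 2-morphism of $\Cob$ admits a decomposition, and any two of its decompositions have equivalent images under $\Phi$.
\end{theo}

The proof in \cite{Caz} treats balls, circle insertions and handle attachments separately, by means of holonomy coordinates and fibered coisotropic submanifolds. It then obtains seven types of moves from Cerf theory and checks each of them. Irreducibility of real algebraic varieties is invoked to justify the deletions.

We simplify the argument by allowing more pieces, namely all handlebodies. The van Kampen theorem and a count of Euler characteristics show that $L(H)$ is always a smooth Lagrangian. They also show that $L(H_1\cup H_2)$ is the embedded composition of $L(H_1)$ and $L(H_2)$ whenever $H_1\cup H_2$ is a handlebody. Now take two decompositions of a cobordism $Y$ and a triangulation adapted to both. Cut $Y$ into a neighborhood $V$ of the dual graph and its complement $X$. Every union of pieces meets both $V$ and $X$ in handlebodies. We can therefore split each piece in two and merge everything on either side. Both decompositions become $V\cup X$.

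Comparing splittings through a common triangulation is an idea of Reidemeister \cite{Rei} and Singer \cite{Sin}. We do not need their theorem, because we never have to recognize a move as a stabilization. For constructions of field theories by Cerf theory, see \cite{WW,Juh}. Lagrangians of handlebodies appear in \cite{MW}, and gluing representation spaces by the van Kampen theorem is standard, see for instance \cite{GL}. Weinstein \cite{Wei} showed by formal means that any sequence of Lagrangian correspondences can be shortened to two terms. The proof of Lemma~\ref{lem:surfaces} is modeled on the conical contraction of a poset \cite{Qui}. From \cite{Caz} we assume only definitions. Lemma~\ref{lem:axiom}, the gluing map of Proposition~\ref{prop:reduction} and the use of Stokes' formula follow that paper, and we include their proofs.

\vspace{.3cm}
\paragraph{\underline{Organization of the paper}}
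Section~\ref{sec:ham} recalls $\Hamhat$. Section~\ref{sec:moduli} treats the moduli spaces of surfaces and handlebodies. Section~\ref{sec:functor} constructs $\Phi$ and proves invariance.

\section{The partial 2-category $\Ham$ and its completion}\label{sec:ham}

We compose from left to right. Horizontal composition is written by juxtaposition and vertical composition by a dot. A 1-morphism also stands for its identity 2-morphism.

\subsection{Definition}
We follow \cite[\S\S2--3]{Caz}. The objects of $\Ham$ are Lie groups. A \emph{simple 1-morphism} $G_0\to G_1$ is a symplectic manifold with commuting Hamiltonian actions of $G_0$ on the left and $G_1$ on the right. Consecutive ones $M,M'$ are \emph{composable} if the middle group acts freely and properly on the zero level of its moment map in $M\times M'$. Zero is then a regular value, and the composite is the symplectic quotient $M\redpr M'$. Iterated quotients are identified with the quotient taken in one step.

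Two sequences $(M_i)$ and $(M'_j)$ with the same ends form a polygon. A \emph{simple 2-morphism}, or \emph{face}, between them is a Lagrangian submanifold of $\prod M_i^-\times\prod M'_j$ that is invariant under the group at each vertex and lies in the zero level of its moment map. We write $L^t$ for the transpose of a face $L$. Two adjacent faces have an \emph{embedded composition} if their fiber product over the common edges is transverse and embeds in the product of the other edges.

For composable $M,M'$, the \emph{identification} $\Lambda\colon(M,M')\Rightarrow M\redpr M'$ is the graph of the projection from the zero level to the quotient. Composing a face with $\Lambda$ or $\Lambda^t$ means taking its image or preimage under this projection.

The \emph{completion} $\Hamhat$ is the strict 2-category generated by the simple morphisms, subject to the following relations. Adjacent faces may be replaced by their embedded composition. Simple morphisms that act as identities, such as the diagonal $\Delta_M$, are identities. Finally $(M,M')=M\redpr M'$, and $\Lambda$ and $\Lambda^t$ are identities.

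\subsection{The diagram axiom}
To describe the 2-morphisms of $\Hamhat$ using fixed representatives of their source and target, \cite{Caz} needs the following statement. It will play no further role here.

\begin{lemma}\label{lem:axiom}
Suppose that a chain of compositions and decompositions leads from a sequence $\underline M$ back to itself. Composing a face adjacent to $\underline M$ with the corresponding identifications returns the same face.
\end{lemma}

\begin{proof}
Let $K$ be the product of the groups at the interior vertices of $\underline M$. By reduction in stages, the set $\mu_K^{-1}(0)/K$ is the same throughout the chain. So is the image of the face in the product of this set with the remaining edges. The face is $K$-invariant and lies over $\mu_K^{-1}(0)$, so this image determines it.
\end{proof}

\section{Moduli spaces of connections}\label{sec:moduli}

Let $G=SU(2)$, viewed as the unit quaternions, and put $G(C)=G^{\pi_0C}$. Manifolds that we cut and glue are compact and oriented. Their boundary and corner circles are parametrized by $\mathbb R/\mathbb Z$, so each has a base point.

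Let $K$ be a compact polyhedron homotopy equivalent to a graph, and let $P$ be a finite set meeting every component of $K$. The groupoid $\pi_1(K,P)$ is free on $|P|-\chi(K)$ arrows. Hence $R(K,P)=\Hom(\pi_1(K,P),G)$ is a power of $G$, and
\begin{equation}\label{eq:dim}
\dim R(K,P)=3\bigl(|P|-\chi(K)\bigr).
\end{equation}
Its tangent bundle is $\Hom(\pi_1(K,P),TG)$. We write $R(K)$ when $P$ consists of the base points of the given circles.

We use the van Kampen theorem in the following form \cite{Bro}. If a polyhedron is the union of two subpolyhedra, and $P$ meets every component of each of them and of their intersection, then its fundamental groupoid on $P$ is the pushout of theirs.

\subsection{Moduli space of a surface}
A surface $\Sigma$ is \emph{elementary} if it has no closed component. In that case let $\N(\Sigma)\subset R(\Sigma)$ be the open set where no boundary holonomy equals $-1$. Each boundary holonomy then has a unique logarithm $\theta_i$ with $|\theta_i|<\pi$.

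We recall its symplectic structure from \cite{Jef}; see also \cite[\S3.3 and \S9]{AMM}. Holonomy identifies $\N(\Sigma)$ with the space of flat connections equal to $\theta_i\,ds$ near the $i$th boundary circle, with $|\theta_i|<\pi$, modulo gauge transformations trivial near $\partial\Sigma$. The form $\omega(\alpha,\beta)=\int_\Sigma\langle\alpha\wedge\beta\rangle$ is symplectic. The action of $G(\partial\Sigma)$ is Hamiltonian, with moment map given by the $\theta_i$, signed according to the boundary orientation.

\begin{prop}\label{prop:reduction}
Let $\Sigma\colon C_0\to C_1$ and $S\colon C_1\to C_2$ be surfaces whose union $\Sigma S$ is elementary. Then $\N(\Sigma)$ and $\N(S)$ are composable, and gluing gives an identification of Hamiltonian manifolds
\[
\N(\Sigma)\redpr\N(S)=\N(\Sigma S)\setminus\bigcup_\gamma\Xi_\gamma .
\]
Here $\gamma$ runs over the circles of $C_1$, and $\Xi_\gamma$ is the set where the holonomy around $\gamma$ is $-1$. Each $\Xi_\gamma$ is a closed invariant coisotropic submanifold of codimension three, possibly empty.
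\end{prop}

\begin{proof}
Let $P$ and $P_1$ be the sets of base points of $\partial(\Sigma S)$ and of $C_1$. By van Kampen, the zero level is the subset of $R(\Sigma S,P\sqcup P_1)$ where no circle of $C_0$, $C_1$ or $C_2$ has holonomy $-1$. Every point of $P_1$ can be joined to $P$ by a path, so forgetting $P_1$ is a trivial principal $G(C_1)$-bundle over $R(\Sigma S,P)$. This proves freeness and identifies the quotient. The symplectic forms agree by additivity of the integral.

If $\gamma$ is nonseparating, or has boundary circles on both sides, it is conjugate to a member of a free basis of the fundamental group. Otherwise it is conjugate to a product $\prod[a_i,b_i]$ of commutators of distinct basis elements. On a power of $G$, this product is a submersion wherever its value is not $1$; see \cite[proof of Prop.~3.7]{Gol} or \cite[\S3.2]{MW}. In both cases $-1$ is a regular value of the holonomy.

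At a point of $\Xi_\gamma$, the flat adjoint bundle is trivial on an annulus around $\gamma$, and $T\Xi_\gamma=\{\alpha:\int_\gamma\alpha=0\}$. Let $f$ be a function on this annulus equal to $0$ near one end and to $1$ near the other. For $\xi\in\mathfrak{su}(2)$ we have $\omega(\xi\,df,\alpha)=\pm\langle\xi,\int_\gamma\alpha\rangle$. So the vectors $\xi\,df$ span the symplectic complement of $T\Xi_\gamma$. They lie in $T\Xi_\gamma$ because $\int_\gamma df=0$.
\end{proof}

\subsection{Moduli space of a handlebody}

\begin{defi}
A \emph{handlebody} is a compact oriented 3-manifold, not necessarily connected, that is homotopy equivalent to a graph.
\end{defi}

Suppose that the boundary of a handlebody $H$ is cut by circles into elementary surfaces $F_1,\dots,F_k$, oriented as $\partial H$. Let $L(H)$ be the intersection of $\prod\N(F_i)$ with the image of the restriction map $R(H)\to\prod R(F_i)$.

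\begin{prop}\label{prop:lagrangian}
The restriction map is an embedding, and $L(H)$ is Lagrangian. It is invariant under the group of each circle and lies in the zero level of its moment map.
\end{prop}

\begin{proof}
We may assume that $H$ is connected, with fundamental group $\pi$ and universal cover $\widetilde H$. Duality gives $\mathrm H_j(\widetilde H,\partial\widetilde H)\cong \mathrm H^{3-j}(H;\mathbb Z\pi)=0$ for $j=0,1$. Thus $\partial\widetilde H$ is nonempty and connected, so $\partial H$ is connected and $\pi_1(\partial H)\to\pi$ is onto. Let $P$ be the set of base points. Each free generator of $\pi_1(H,P)$ is then a product of paths in the $F_i$. Evaluating these products gives a smooth left inverse of the restriction map, which is therefore an embedding.

Each circle occurs twice among the $\partial F_i$, and $\sum\chi(F_i)=\chi(\partial H)=2\chi(H)$. By \eqref{eq:dim}, $L(H)$ has half the dimension of $\prod\N(F_i)$. Its points are represented by flat connections on $H$ of the form $\theta\,ds$ near each circle; the trivializations near the circles extend over $H$ because $G$ is 2-connected. Its tangent vectors are represented by covariantly closed 1-forms on $H$, and for two of these $\int_{\partial H}\langle\alpha\wedge\beta\rangle=0$ by Stokes' formula. Finally, restriction is $G^P$-equivariant, and the two sides of a circle contribute opposite terms to its moment map.
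\end{proof}

\begin{prop}\label{prop:merge}
Let $H_1$ and $H_2$ be as above, and glue them along one of the elementary surfaces, $F$. If $H=H_1\cup_FH_2$ is a handlebody, then $L(H)$ is the embedded composition of $L(H_1)$ and $L(H_2)$ along $\N(F)$.
\end{prop}

\begin{proof}
All the circles, including those of $\partial F$, remain on $\partial H$. Van Kampen gives
\[
R(H)=R(H_1)\times_{R(F)}R(H_2).
\]
With $TG$ in place of $G$, it gives the same formula for tangent spaces. By \eqref{eq:dim},
\[
\dim R(H)=\dim R(H_1)+\dim R(H_2)-\dim R(F),
\]
so the fiber product is transverse. It embeds in the product of the remaining factors by Proposition~\ref{prop:lagrangian}. Now restrict to the open set where no circle has holonomy $-1$.
\end{proof}

\section{Construction of the functor}\label{sec:functor}

\subsection{Cobordisms and decompositions}
The objects of $\Cob$ are closed parametrized 1-manifolds, and its 1-morphisms are surfaces whose boundaries are identified with objects. For $\Sigma,S\colon C_0\to C_1$, a 2-morphism $Y\colon\Sigma\Rightarrow S$ is a 3-manifold with boundary $-\Sigma\cup_{C_0\sqcup C_1}S$, up to isomorphism relative to the boundary. Products $\Sigma\times I$ are pinched along $\partial\Sigma$. The horizontal composite $AYB$ with surfaces $A$ and $B$ is obtained by attaching $Y$ to $(A\Sigma B)\times I$ along $\Sigma\times\{1\}$. It is homotopy equivalent to $A\cup Y\cup B$. Either of $A,B$ may be absent.

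We pass freely between smooth and PL manifolds, as one may in dimensions at most three \cite[\S3.10]{Thu}. A smooth decomposition becomes PL by triangulating its surfaces and extending over its 3-dimensional pieces. The moduli spaces are unaffected, since they are defined by fundamental groupoids and their symplectic forms are invariant under isotopies fixing the base points.

\begin{defi}
A \emph{decomposition} of a surface expresses it as a composite of elementary subsurfaces, called \emph{letters}. Empty letters may be inserted or omitted at will. A \emph{cell} $[H]_{u,v}$ is a handlebody $H\colon\Sigma\Rightarrow S$ with decompositions $u$ of $\Sigma$ and $v$ of $S$. We let $\Cobel$ be the strict 2-category freely generated by elementary surfaces and cells. A \emph{decomposition} of a 2-morphism $Y$ of $\Cob$ is a 2-morphism of $\Cobel$ whose cells glue up to $Y$.
\end{defi}

By Proposition~\ref{prop:lagrangian}, the assignments $C\mapsto G(C)$, $\Sigma\mapsto\N(\Sigma)$ and $[H]_{u,v}\mapsto L(H)$ define a 2-functor $\Phi\colon\Cobel\to\Hamhat$.

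This includes all the decompositions of \cite[\S5]{Caz}, with the same diagrams. A ball is a cell. A circle insertion or removal is a product cell, composed horizontally with identities. A compression body is cut by vertical annuli into a row of pieces, each obtained by attaching 1-handles to $F\times I$ with $F$ elementary, so it is a row of cells. We count the annuli as part of the decomposition; one may equally fix a choice for each compression body. Theorem~\ref{th:main} covers all such choices, so we do not need the auxiliary lemma of \cite[\S5.3]{Caz} that compares them in $\Hamhat$.

\begin{defi}
We consider three \emph{moves} on 2-morphisms of $\Cobel$. Each may be applied in either direction and inside any larger composite.
\begin{itemize}
\item[(M1)] Let $H_1\colon\Sigma\Rightarrow AFB$ and $H_2\colon A'FB'\Rightarrow S$ be cells having $F$ as a letter, with at least one of $A,A'$ and at least one of $B,B'$ absent. If $H_1\cup_FH_2$ is a handlebody, replace $(A'H_1B')\cdot(AH_2B)$ by the cell $H_1\cup_FH_2$.
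\item[(M2)] Replace the cell $F\times I$ from a letter $F$ to itself by the identity.
\item[(M3)] For $\Sigma S$ elementary, let $J$ be the product cell from the two letters $(\Sigma,S)$ to the single letter $\Sigma S$, and let $J^t$ be its reverse. Replace $J\cdot J^t$ or $J^t\cdot J$ by the identity.
\end{itemize}
\end{defi}

\subsection{The equivalence relation on $\Hamhat$}
The equivalence relation of \cite[\S5.2]{Caz} is generated by \emph{deletions}. In a sequence or a diagram, one replaces the manifold $M$ on an edge by $M\setminus\Xi$, where $\Xi$ is a closed invariant coisotropic submanifold of codimension three. The adjacent faces are restricted accordingly, and each restricted face must be dense in the original one.

\begin{lemma}\label{lem:moves}
The moves preserve the equivalence class of the image under $\Phi$. So does attaching a cell $J$ or $J^t$ to the source or target. The source and target of $J$ have equivalent images.
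\end{lemma}

\begin{proof}
Moves (M1) and (M2) do not change the image in $\Hamhat$, by Proposition~\ref{prop:merge} and because $L(F\times I)$ is the diagonal.

Put $M=\N(\Sigma S)$ and $\Xi=\bigcup\Xi_\gamma$ as in Proposition~\ref{prop:reduction}. Deleting the $\Xi_\gamma$ one at a time proves the last assertion. The face $L(J)$ is $\Lambda\cdot j$, where $j$ is the graph of the inclusion $M\setminus\Xi\to M$. It misses $\Xi$, and becomes $\Lambda$ when $\Xi$ is deleted. So deleting $\Xi$ from the middle edge of $\Phi(J\cdot J^t)$ gives $\Lambda\cdot\Lambda^t=1$. Also $\Phi(J^t\cdot J)=j^t\cdot j$ results from deleting the nowhere dense set $\Xi$ from the middle edge of $\Delta_M\cdot\Delta_M=1$. These deletions involve only the two faces shown, so they are allowed inside any diagram. This settles (M3).

If $J$ or $J^t$ is attached along $(\Sigma,S)$, deleting $\Xi$ from its free edge turns it into an identity. If it is attached along $\Sigma S$, attach its reverse as well and use (M3).
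\end{proof}

\begin{remark}
Read literally, with the empty Lagrangian admitted, this relation is very coarse. A face $L$ with an edge $M$ is the embedded composition of $L\times\mathbb R^3$ and $\Delta_M\times i\mathbb R^3$ along $M\times\mathbb C^3$. Deleting $M\times e^{i\pi/4}\mathbb R^3$ makes this composition empty. We make no use of this defect. The only sets we delete are the $\Xi_\gamma$, and each move passes between decompositions of the same cobordism.
\end{remark}

\subsection{Invariance for surfaces}
The rest of the argument is topological. We work in the quotient $\Q$ of $\Cobel$ by the three moves.

Record a decomposition $u$ of $\Sigma\colon C_0\to C_1$ by its chain of initial segments $C_0=U_0\subset U_1\subset\dots\subset U_k=\Sigma$. Each term carries the identification of its frontier with an object. We say that $u$ \emph{refines} $v$ if $v$ is a subchain of $u$. In that case let $J_{uv}\colon u\Rightarrow v$ be the horizontal composite of the product cells over the letters of $v$.

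Attaching a product along a letter does not change a handlebody. Applying (M1) one letter at a time, we obtain
\begin{equation}\label{eq:absorb}
J_{uv}\cdot[H]_{v,w}=[H]_{u,w},\qquad [H]_{w,v}\cdot J_{uv}^t=[H]_{w,u}.
\end{equation}
In particular $J_{uv}\cdot J_{vw}=J_{uw}$, and likewise for the reverses. By (M2) and (M3), it follows that $J_{uv}$ is invertible, with inverse $J_{uv}^t$.

\begin{lemma}\label{lem:surfaces}
Every surface has a decomposition into two letters. Any two decompositions of a surface are joined by a zigzag of refinements, and the resulting isomorphism in $\Q$ does not depend on the zigzag.
\end{lemma}

\begin{proof}
We may assume $\Sigma\neq\emptyset$. Fix any finite family of decompositions. Choose a set $Z$ with one interior point in each component of $\Sigma$, away from all the cuts. Let $a$ denote area, normalized by $a(\Sigma)=1$. For each term $U\neq\Sigma$ occurring in the family, let $U^+$ be a thin regular neighborhood of $U\cup Z$, with widths increasing strictly with $a(U)$. Put $\Sigma^+=\Sigma$. Then $w=(C_0\subset C_0^+\subset\Sigma)$ is a decomposition into two letters.

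For $u$ in the family and $t\in[0,1]$, consider the chain
\[
u(t)=\{U: U\in u,\ a(U)\le t\}\cup\{U^+: U\in u,\ a(U)\ge t\}.
\]
Each component of each of its letters is a disc, an annulus, or, up to collars, a possibly punctured component of a letter of $u$. So $u(t)$ is a decomposition. We have $u(1)=u$, and $u(0)$ refines $w$.

Choose $1=t_0>t_1>\dots>t_{2m}=0$ so that the $t_{2j}$ are the areas of all the terms in the family. Then $u(t_{2j})$ refines $u(t_{2j\pm1})$, and the zigzag
\[
u=u(t_0)\to u(t_1)\leftarrow u(t_2)\to\cdots\leftarrow u(t_{2m})\to w
\]
defines an isomorphism $\phi_u\colon u\Rightarrow w$. If $u$ refines $v$, then $u(t)$ refines $v(t)$ for every $t$. Squares of refinements commute, so $J_{uv}\cdot\phi_v=\phi_u$. Hence every zigzag from $u$ to $u'$ within the family composes to $\phi_u\cdot\phi_{u'}^{-1}$. Any two zigzags lie in a common finite family.
\end{proof}

These canonical isomorphisms are compatible with gluing surfaces, since concatenation preserves refinement. From now on we suppress them and treat every surface, closed components allowed, as a 1-morphism of $\Q$. By \eqref{eq:absorb}, a handlebody $H\colon\Sigma\Rightarrow S$ defines a 2-morphism $[H]$ independent of the decompositions of $\Sigma$ and $S$.

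\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item[(a)] The identity in \textup{(M1)} holds without assuming that $F$ is a letter.
\item[(b)] If $H$ and $AH$ are handlebodies, then $A[H]=[AH]$. The same holds on the right.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A closed component of $F$ would be the whole boundary of a component of $H_1$ and of a component of $H_2$. The handlebody $H_1\cup_FH_2$ would then have a closed component, which is impossible. So $F$ is elementary, and we may choose decompositions having $F$ as a letter.

(b) Let $F$ be a collar of the incoming boundary in the source of $H$. Since $AH$ is a handlebody, $A$ has no closed component. So $AF$ is elementary and $[AF\times I]=1$. Apply (a) to $(AF\times I)\cup_FH=AH$.
\end{proof}

\subsection{Invariance for 3-manifolds}

\begin{defi}
A \emph{splitting} of $Y\colon\Sigma\Rightarrow S$ consists of factorizations $\Sigma=D\Sigma^\circ$ and $S=D'S^\circ$, together with handlebodies
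\[
V\colon D\Rightarrow D'W,\qquad X\colon W\Sigma^\circ\Rightarrow S^\circ
\]
such that $Y=V\cup_WX$. Its \emph{value} in $\Q$ is $\langle V,X\rangle=([V]\Sigma^\circ)\cdot(D'[X])$.
\end{defi}

Splittings that are homeomorphic relative to $\partial Y$ have the same value. Indeed, restrict the homeomorphism to the letters of a decomposition of $W$. By (M1) and (M2), the mapping cylinders of these restrictions can be inserted together with their inverses, and then absorbed into $V$ and $X$.

Lemma~\ref{lem:rules} gives three rules.
\begin{enumerate}
\item[(i)] If $Y$ is a handlebody, then $\langle V,X\rangle=[Y]$.
\item[(ii)] If $E,E'$ are surfaces such that $EV$ and $XE'$ are handlebodies, then $E\langle V,X\rangle E'=\langle EV,XE'\rangle$.
\item[(iii)] If splittings of two consecutive cobordisms agree on the common surface, and $V_1\cup V_2$ and $X_1\cup X_2$ are handlebodies, then
\[
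\langle V_1,X_1\rangle\cdot\langle V_2,X_2\rangle=\langle V_1\cup V_2,X_1\cup X_2\rangle .
\]
\end{enumerate}
Rules (i) and (ii) are instances of (a) and (b). For (iii), note that $X_1$ and $V_2$ meet the common surface in complementary factors. The interchange law therefore puts the four cells in the order $V_1,V_2,X_1,X_2$, and we apply (a) twice.

\begin{prop}\label{prop:invariance}
Every $Y\colon\Sigma\Rightarrow S$ has a splitting. Any two decompositions of $Y$ with the same source and target are related by the moves \textup{(M1)--(M3)}.
\end{prop}

\begin{proof}
Let $C_0$ and $C_1$ be the incoming and outgoing boundaries of $\Sigma$.

\emph{The splitting of a triangulation.}
Triangulate $Y$, with $\Sigma$ and $S$ as subcomplexes. Let $\Gamma$ be the dual graph, which joins the center of each tetrahedron to the centers of its four faces. Let $V$ be a thin regular neighborhood of $\Gamma\sqcup C_0$, and let $X$ be the closure of its complement. For every subcomplex $K$,
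\begin{equation}\label{eq:graph}
K\cap\Gamma\text{ is a graph, and }K\setminus\Gamma\text{ deformation retracts onto }K^{(1)},
\end{equation}
where $K^{(1)}$ is the 1-skeleton. The retraction is radial, first in each tetrahedron and then in each triangle. Removing a neighborhood of the boundary curve $C_0$ does not change the homotopy type of a 3-manifold. So $(V,X)$ is a splitting.

\emph{Choice of the triangulation.}
By the interchange law, each of the two decompositions is a vertical composite of \emph{layers} $A_i[H_i]B_i$. Write $\Sigma=\Sigma'\Sigma''$ with both factors elementary. By (M2), we may insert at the start a product layer over $\Sigma'$, followed by one over a slight enlargement of $\Sigma''$. These two handlebodies fill a collar of $\Sigma$. Collapsing the product parts of all the layers therefore presents $Y$ as the union of the $H_i$, attached one after another. Choose a triangulation in which all the $A_i$, $H_i$ and $B_i$ of both decompositions are subcomplexes, as are the sources and targets of the $H_i$. We show that each decomposition equals $\langle V,X\rangle$ in $\Q$.

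Fix one of them. Restore the product parts of its layers $Y_i=A_iH_iB_i$, and extend $V$ and $X$ across them as products. This only inserts collars along surfaces transverse to $\Gamma$, so it does not change $(Y,V,X)$ up to homeomorphism relative to the boundary. Put $V_i=V\cap Y_i$ and $X_i=X\cap Y_i$. Any union of consecutive layers collapses onto a subcomplex, compatibly with $V$ and $X$. By \eqref{eq:graph}, it meets $V$ and $X$ in handlebodies. Rule (iii) now gives
\[
\langle V_1,X_1\rangle\cdots\langle V_n,X_n\rangle=\langle V,X\rangle .
\]
It remains to prove that $A_i[H_i]B_i=\langle V_i,X_i\rangle$.

\emph{A single layer.}
Write $Y_i=AHB$. This need not be a handlebody, but it becomes one when $A$ and $B$ are punctured. Every component of $A$ or $B$ contains a triangle, so it meets both $V$ and $X$. Inside $A\cap V$, choose a surface $E$ made of a thin collar of $C_0$ and one small disc in each component of $A$. Inside $B\cap X$, choose $E'$ made of a thin collar of $C_1$ and one small disc in each component of $B$. If $A$ or $B$ is absent, omit $E$ or $E'$. Write $A=EA'$ and $B=B'E'$, and put
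\[
H'=A'HB',\qquad V'=V_i\cap H',\qquad X'=X_i\cap H'.
\]
Then $EV'=V_i$ and $X'E'=X_i$.

Suppose that a connected surface is attached to a space along some, but not all, of its boundary circles. It collapses onto a graph containing the attached circles, so up to homotopy it adds only vertices and edges. The manifolds $A'H$ and $H'$ arise from $H$ by such attachments, and $X'$ arises in the same way from $H\cap X$. So all three are handlebodies. The manifold $V'$ is the disjoint union of $H\cap V$ and of thickened elementary surfaces, so it is a handlebody too. Lemma~\ref{lem:rules}(b) and rules (i) and (ii) give
\[
A[H]B=E[H']E'=E\langle V',X'\rangle E'=\langle V_i,X_i\rangle. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The 2-functor $\Phi$ was defined above. Decompositions exist by Lemma~\ref{lem:surfaces} and Proposition~\ref{prop:invariance}. Two decompositions of a surface are joined by refinements, so their images are equivalent by Lemma~\ref{lem:moves}.

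Given two decompositions of a 3-dimensional cobordism, use Lemma~\ref{lem:surfaces} to attach cells $J$ and $J^t$ to one of them until their sources and targets agree. By Proposition~\ref{prop:invariance}, they are then related by moves. By Lemma~\ref{lem:moves}, none of these steps changes the equivalence class of the image under $\Phi$.
\end{proof}

\end{document}
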